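\documentclass[a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\Prob}{\mathbb{P}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\pair}[2]{\langle#1,#2\rangle}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-self-adjoint primitive ideals]{Non-self-adjoint primitive
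  ideals in the $\ell^1$-algebras of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A primitive ideal of the Banach algebra $\ell^1(G)$ of an amenable
  discrete group need not be the kernel of a unitary representation.
  We show that for a finitely generated abelian-by-cyclic group, all
  primitive ideals are such kernels if and only if the group is
  virtually nilpotent.  In all other cases there is a continuum of
  primitive ideals that are not even self-adjoint.  This applies to
  the lamplighter groups, the solvable Baumslag--Solitar groups and
  the lattices in Sol.  Such ideals also exist for every wreath
  product of a non-trivial abelian group by an infinite group.  In
  contrast, all primitive ideals for $\Z[1/6]\rtimes\Z^2$ come from
  unitary representations, although this group is not Hermitian.
\end{abstract}
\maketitle

\section{Introduction}
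\label{sec:intro}

The group algebra $L^1(G)$ has two natural primitive spectra
(\cite{BLSV}, \cite[Section~8.H]{BH}).  One consists of the
annihilators of the algebraically simple modules, that is, the
primitive ideals in the sense of ring theory.  They decide which
elements are invertible.  The other consists of the kernels of the
irreducible unitary representations of~$G$.  If $L^1(G)$ is Hermitian,
the first spectrum is contained in the second.  The problem treated
here is whether this inclusion persists for all amenable discrete
groups.

Being Hermitian is a severe restriction: a discrete group with a free
subsemigroup on two generators is not Hermitian (\cite{Jenkins}).
Such a group has simple modules that cannot be made unitary.  But
their annihilators may still be kernels of unitary representations.
For instance, a permutation representation has the same kernel on
$\ell^1$ and on~$\ell^2$.  For non-discrete groups, one can get new
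ideals by moving the parameter of an induced representation into the
complex domain.  This underlies Poguntke's classification of the
simple modules for exponential Lie groups (\cite{Poguntke}) and the
recent work of Carter and White on non-amenable groups with a Gelfand
pair (\cite{CW}).  The closest earlier result on the discrete side
points the other way.  De~Jeu and Tomiyama proved that all primitive
ideals of the crossed product $\ell^1(\Z,C(X))$ are self-adjoint, for
any homeomorphism of any compact Hausdorff space~$X$ (\cite{JT}).
The group algebra of $A\rtimes\Z$, for an abelian group~$A$, is a
dense subalgebra of such a crossed product.  We know of no earlier
answer to the problem, even for the lamplighter group.  The
formulation above is ours; we have not seen it in a list of problems.

We show that the answer is negative, and we determine the groups for
which the inclusion holds within the class of finitely generated
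abelian-by-cyclic groups.  For these groups it holds if and only if
the group is virtually nilpotent.  Otherwise $\ell^1(G)$ has a
continuum of primitive ideals that are not self-adjoint
(Theorem~\ref{the:main}).  So there are polycyclic counterexamples,
such as $\Z^2\rtimes\Z$ for a hyperbolic matrix.  The same conclusion
holds for $A\rtimes K$ whenever $K$ is infinite and the dual of~$A$
contains a homoclinic point with trivial stabilizer
(Theorem~\ref{the:homoclinic}).  This covers wreath products, among
them some locally finite groups.

The ideals come from the failure of spectral synthesis.  By theorems
of Malliavin and Rudin, $\ell^1(A)$ has closed ideals that are not
self-adjoint for every infinite abelian group~$A$ (\cite{Malliavin},
\cite[Chapter~7]{Rudin}).  The primitive ideals of $\ell^1(A)$ do not
see this, because the discrepancy consists of quasinilpotent elements.
However, a bounded set of commuting quasinilpotent elements may have
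positive joint spectral radius in the sense of Rota and Strang
(\cite{RS}).  We make this happen for the $K$-orbit of one element, by
running many independent copies of Malliavin's construction at a sparse
set of places in~$K$.  Then we visit these places with a single element
of $\ell^1(A\rtimes K)$.  It takes long steps rarely enough to keep a
positive spectral radius.  The pattern of steps is that of Kakutani's
weighted shift, a limit of nilpotent operators that is not
quasinilpotent (see~\cite{Rickart}).

The last section shows that the characterization does not extend to
metabelian groups.  For $\Z[1/6]\rtimes\Z^2$, Furstenberg's theorem
leaves too few invariant sets, and every primitive ideal is the kernel
of an irreducible unitary representation.  Thus the inclusion of the
two spectra is strictly weaker than being Hermitian.  We do not obtain
a classification for all metabelian groups.

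\subsection{Notation and standard facts}
\label{sec:notation}

Groups are countable and discrete, except for dual groups.  A
\emph{primitive ideal} is the annihilator of a simple left module.
Primitive ideals of a unital Banach algebra are closed.  An element
that lies in all of them has spectral radius zero.  A surjection
$G\to H$ induces a surjective $*$-homomorphism
$\ell^1(G)\to\ell^1(H)$.  Hence non-self-adjoint primitive ideals pull
back from~$H$ to~$G$.

A group is \emph{Hermitian} if all self-adjoint elements of its
$\ell^1$-algebra have real spectrum.  In this case every primitive
ideal is the kernel of an irreducible unitary representation
(\cite[Section~4.7]{Rickart}).  Finitely generated groups of
polynomial growth are Hermitian (\cite{Losert}).

Let $G=A\rtimes K$ with $A$ abelian.  We write the compact dual
group~$X$ of~$A$ additively and denote the pairing by
$\pair{a}{x}\in\T$.  The group~$K$ acts on~$X$ by
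$\pair{a}{kx}=\pair{k^{-1}a}{x}$.  We view $B=\ell^1(A)$ as an algebra
of functions on~$X$, by $b(x)=\sum_a b_a\pair{a}{x}$.  The involution
becomes complex conjugation, and $k\cdot b:=kbk^{-1}$ is the function
$x\mapsto b(k^{-1}x)$.  Elements of $\ell^1(G)$ are sums
$\sum_{k\in K}b_kk$ with $b_k\in B$, and their norm is
$\sum_k\norm{b_k}$.  The algebra~$B$ is regular: given two disjoint
closed subsets of~$X$, some function $X\to[0,1]$ in~$B$ is~$0$ on the
first and~$1$ on the second.

\section{Spectral radii modulo invariant ideals}
\label{sec:radius}

This section contains the analytic part of the argument.  We first
prove the estimate behind Malliavin's theorem, in a form that is
uniform over all functions that split as products.  Then we isolate
what we need from the action of~$K$ on~$X$, which we call a
\emph{code}.  Theorem~\ref{the:code} turns a code into primitive
ideals.

\subsection{Smooth densities}
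\label{sec:densities}

Let $\Omega$ be the space of sequences $\eps=(\eps_j)_{j\ge1}$ in
$\{0,1\}$, with the uniform product measure~$\Prob$.  Put
$\sigma_j=(-1)^{\eps_j}$ and define $F\colon\Omega\to\R^2$ by
\[
F(\eps)=\Bigl(\sum_{m\ge1}m^{-2}\sigma_{4m-3}\sigma_{4m-2},\
\sum_{m\ge1}m^{-2}\sigma_{4m-1}\sigma_{4m}\Bigr).
\]
A \emph{product function} on~$\Omega$ is a pointwise convergent
product $\gamma(\eps)=\prod_j\gamma_j(\eps_j)$ with
$\gamma_j\colon\{0,1\}\to\T$.  The use of sums of products of two
independent signs is classical (see \cite[Chapter~7]{Rudin}).

\begin{lemma}  \label{lem:density}
  For each product function~$\gamma$, the image of the complex measure
  $\gamma\,\Prob$ under~$F$ has a smooth density~$\rho_\gamma$.  Each
  partial derivative of~$\rho_\gamma$, of any order, is bounded by a
  constant that does not depend on~$\gamma$.
\end{lemma}

\begin{proof}
  Let $\sigma,\sigma'$ be independent uniform signs and let
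  $\alpha=\alpha(\sigma)$ and $\beta=\beta(\sigma')$ have modulus one.
  For $\phi\in\R$ we have
  \[
  \Ex\bigl(\alpha\beta e^{-i\phi\sigma\sigma'}\bigr)
  =\cos\phi\;\Ex(\alpha)\Ex(\beta)
  -i\sin\phi\;\Ex(\sigma\alpha)\Ex(\sigma'\beta).
  \]
  Now $\abs{\Ex(\alpha)}^2+\abs{\Ex(\sigma\alpha)}^2=1$, and likewise
  for~$\beta$.  By the Cauchy--Schwarz inequality, the expression above
  has modulus at most $\max\{\abs{\cos\phi},\abs{\sin\phi}\}$.  This is
  less than $0.9$ if $1/2\le\abs{\phi}\le1$.

  By independence and dominated convergence, the Fourier transform of
  $F_*(\gamma\,\Prob)$ at $(s,s')$ is a product of such expectations,
  with $\phi=s/m^2$ and $\phi=s'/m^2$ for $m\ge1$.  At least
  $(\sqrt2-1)\abs{s}^{1/2}-1$ integers~$m$ satisfy
  $1/2\le\abs{s}/m^2\le1$.  So the Fourier transform is bounded by
  $C\exp(-c\abs{s}^{1/2}-c\abs{s'}^{1/2})$ with absolute constants
  $C,c>0$.  Fourier inversion gives the assertion.
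\end{proof}

For $\gamma=1$ we get a probability density~$\rho$.  We fix a point
$z=(z_1,z_2)\in\R^2$ with $\rho(z)>0$.

\subsection{Codes and their primitive ideals}
\label{sec:codes}

Let $r_0,r_1,\dotsc\in K$.  For an integer $l=\sum_il_i2^i\ge0$ with
binary digits~$l_i$, we put
\[
p_l=\dotsm r_2^{l_2}r_1^{l_1}r_0^{l_0},
\qquad
\Pi_N=\{p_l\mid 0\le l<2^N\}.
\]

\begin{definition}  \label{def:code}
  A \emph{code} for the action of $K$ on~$X$ consists of sequences
  $(r_i)_{i\ge0}$ and $(u_j)_{j\ge1}$ in~$K$ and real functions
  $\xi,\mu\in B$ with the following properties.  The elements~$p_l$
  are distinct.  For each~$N$ there are points $x_0,x_{p,j}\in X$ for
  $p\in\Pi_N$, $j\ge1$, such that in
  \[
  \theta(\eps)=x_0+\sum_{p\in\Pi_N}\sum_{j\ge1}\eps_{p,j}\,x_{p,j}
  \]
  the inner series converge for all $\eps\in\Omega^{\Pi_N}$, and
  \begin{enumerate}[(i)]
  \item $\xi\bigl((pu_j)^{-1}\theta(\eps)\bigr)=(-1)^{\eps_{p,j}}$ for
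    all $p\in\Pi_N$ and $j\ge1$;
  \item $\mu\bigl(k^{-1}\theta(\eps)\bigr)$ is $1$ for $k\in\Pi_N$
    and~$0$ for $k\in K\setminus\Pi_N$.
  \end{enumerate}
\end{definition}

Thus $\mu$ marks the places in~$\Pi_N$, and $\xi$ reads off a separate
sequence of digits at each of them.

\begin{theorem}  \label{the:code}
  Suppose that the action of $K$ on~$X$ has a code.  Then there are
  self-adjoint elements $f,f'\in B$ such that for each $\tau\in\C$
  some primitive ideal~$P_\tau$ of $\ell^1(A\rtimes K)$ contains
  $f'-\tau f$ but not~$f$.  The ideals~$P_\tau$ are distinct, and
  $P_\tau$ is not self-adjoint for $\tau\notin\R$.
\end{theorem}

\begin{proof}
  The last sentence follows from the one before.  Indeed, an ideal that
  contains $f'-\tau f$ for two values of~$\tau$ contains~$f$, and
  $(f'-\tau f)^*=f'-\bar\tau f$.

  The elements $\xi_j=u_j\cdot\xi$ all have the same norm.  So we may
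  define real functions in~$B$ by
  \[
  f=\mu\Bigl(\sum_{m\ge1}m^{-2}\xi_{4m-3}\xi_{4m-2}-z_1\Bigr),
  \qquad
  f'=\mu\Bigl(\sum_{m\ge1}m^{-2}\xi_{4m-1}\xi_{4m}-z_2\Bigr).
  \]
  Fix~$\tau$ and let $I$ be the closed two-sided ideal of $\ell^1(G)$
  generated by $f'-\tau f$.  We shall find a multiple of~$f$ with
  positive spectral radius modulo~$I$.

  Fix~$N$, put $n=2^N$ and take~$\theta$ from
  Definition~\ref{def:code}.  For $p\in\Pi_N$ define functions on
  $\Omega^{\Pi_N}$ by $(y_p,y_p')=F(\eps_p)-z$, where
  $\eps_p=(\eps_{p,j})_j$.  We use the same letters for the
  coordinates on~$\R^{2n}$.  The two conditions on a code give
  \begin{equation}  \label{eq:read}
    \bigl((k\cdot f)\circ\theta,\ (k\cdot f')\circ\theta\bigr)=
    \begin{cases}
      (y_k,y_k')&\text{for $k\in\Pi_N$,}\\
      (0,0)&\text{for $k\notin\Pi_N$.}
    \end{cases}
  \end{equation}
  For $b\in B$, let $\nu_b$ be the image of the measure
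  $(b\circ\theta)\,\Prob^{\otimes\Pi_N}$ under the map
  $(y_p,y_p')_{p\in\Pi_N}$ to~$\R^{2n}$.  If $a\in A$, then
  $\pair{a}{\theta(\eps)}=\pair{a}{x_0}\prod_p\gamma_p(\eps_p)$ with
  product functions~$\gamma_p$.  Hence $\nu_a$ has the density
  \[
  R_a=\pair{a}{x_0}\prod_{p\in\Pi_N}
  \rho_{\gamma_p}\bigl(z+(y_p,y_p')\bigr).
  \]
  By Lemma~\ref{lem:density}, the series $R_b=\sum_ab_aR_a$ converges
  uniformly together with all its derivatives.  So $R_b$ is a smooth
  density for~$\nu_b$.  Let
  \[
  D_p=\frac{\partial}{\partial y_p}+\tau\frac{\partial}{\partial y_p'},
  \qquad
  S(b)=\Bigl(\prod_{p\in\Pi_N}D_p\,R_b\Bigr)(0).
  \]
  The formula for~$R_a$ shows that $\abs{S(b)}\le C^n\norm{b}$, where
  $C>0$ depends on~$\tau$ but not on~$N$.

  By~\eqref{eq:read}, multiplying~$b$ by $p\cdot f$ or $p\cdot f'$
  with $p\in\Pi_N$ multiplies $R_b$ by $y_p$ or~$y_p'$.  Multiplying
  it by $k\cdot f$ or $k\cdot f'$ with $k\notin\Pi_N$ makes $R_b$
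  vanish.  The function $y_p'-\tau y_p$ is annihilated by all the
  operators~$D_q$ and vanishes at the origin.  Therefore,
  \begin{equation}  \label{eq:kills}
    S\bigl(b\,(k\cdot(f'-\tau f))\bigr)=0
    \qquad\text{for all $b\in B$, $k\in K$.}
  \end{equation}
  Moreover, for any $q_1,\dots,q_n\in K$ we have
  \begin{equation}  \label{eq:products}
    S\bigl((q_1\cdot f)\dotsm(q_n\cdot f)\bigr)=
    \begin{cases}
      \rho(z)^n&\text{if $\{q_1,\dots,q_n\}=\Pi_N$,}\\
      0&\text{otherwise.}
    \end{cases}
  \end{equation}
  This is clear if some~$q_l$ lies outside~$\Pi_N$.  Otherwise the
  density in question is $y_{q_1}\dotsm y_{q_n}R_1$, where $R_1$
  belongs to the unit of~$B$.  If an element is repeated, this density
  contains a factor~$y_p^2$, while $D_p$ is applied only once.  If no
  element is repeated, the only term in the Leibniz rule that survives
  at the origin is $R_1(0)=\rho(z)^n$.

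  Define a functional on $\ell^1(G)$ by
  $\Phi\bigl(\sum_kb_kk\bigr)=\sum_kS(b_k)$.  Its norm is at
  most~$C^n$.  The ideal~$I$ is the closed linear span of the elements
  $b\,(k\cdot(f'-\tau f))\,k'$ with $b\in B$ and $k,k'\in K$.  So
  $\Phi$ vanishes on~$I$ by~\eqref{eq:kills}.

  Let $s_i=(r_{i-1}\dotsm r_0)^{-1}r_i$, and let $v(l)$ be the exponent
  of~$2$ in $l\ge1$.  Binary addition gives $p_l=p_{l-1}s_{v(l)}$.  The
  element
  \[
  T=f\sum_{i\ge0}2^{-i-1}s_i\in\ell^1(G)
  \]
  does not depend on~$N$.  Its $n$th power is
  \[
  T^n=\sum_{i_1,\dots,i_n\ge0}2^{-(i_1+\dots+i_n)-n}\,
  (q_1\cdot f)\dotsm(q_n\cdot f)\,s_{i_1}\dotsm s_{i_n},
  \]
  where $q_1=1$ and $q_{l+1}=q_ls_{i_l}$.  By~\eqref{eq:products},
  $\Phi$ is non-negative on each summand.  For the summand with
  $i_l=v(l)$ we have $q_l=p_{l-1}$ and $i_1+\dots+i_n=n-1$.  Thus
  $\Phi(T^n)\ge4^{-n}\rho(z)^n$, and so
  \[
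  \norm{T^n+I}^{1/n}\ge\frac{\rho(z)}{4C}
  \qquad\text{for all $n=2^N$.}
  \]
  Hence $T$ has positive spectral radius in $\ell^1(G)/I$.  Some
  primitive ideal~$P_\tau$ therefore contains~$I$ but not~$T$.  It
  cannot contain~$f$.
\end{proof}

\begin{remark}  \label{rem:radius}
  Let $\tau\notin\R$.  Then $f$ vanishes wherever $f'-\tau f$ does.  So
  all conjugates $k\cdot f$ are quasinilpotent in the commutative
  algebra $B/(B\cap I)$, and every finite set of them has joint
  spectral radius zero.  Equation~\eqref{eq:products} shows that the
  bounded set of all conjugates has joint spectral radius at least
  $\rho(z)/C$.
\end{remark}

\section{Codes from homoclinic points}
\label{sec:homoclinic}

A point $w\in X$ is \emph{homoclinic} if $kw\to0$ as $k$ leaves every
finite subset of~$K$.  Translates of such a point that lie far apart
hardly interfere when we add them.  This is how Lind and Schmidt derive
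specification properties (\cite{LS}), and we use it to write down
codes.  The only difficulty is to place infinitely many translates far
apart in an arbitrary infinite group.

\subsection{Sparse subsets of infinite groups}
\label{sec:sparse}

We use B.~H.~Neumann's lemma (\cite{Neumann}): if a group is covered by
finitely many cosets of subgroups, then those cosets that belong to
subgroups of finite index already cover it.

\begin{lemma}  \label{lem:sparse}
  Let $K$ be infinite, let $\kappa\colon K\to[0,\infty)$ vanish at
  infinity, and let $\eta>0$.  There are sequences $(r_i)_{i\ge0}$ and
  $(u_j)_{j\ge0}$ in~$K$ with $u_0=1$ and
  \[
  \sum_{(l',j')\ne(l,j)}
  \kappa\bigl((p_lu_j)^{-1}p_{l'}u_{j'}\bigr)\le\eta
  \qquad\text{for all $l,j\ge0$.}
  \]
\end{lemma}

\begin{proof}
  Let $\Sigma(N,M)$ be the largest of these sums when all indices are
  restricted to $l,l'<2^N$ and $j,j'\le M$.  Then $\Sigma(0,0)=0$.
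  Suppose that $\Sigma(N,M)<\eta$.  We show that we can increase either
  $N$ or~$M$ by one and keep this inequality.  Doing both alternately
  proves the lemma.

  The new points for $r_N=r$ are the old ones multiplied on the left
  by~$r$.  So the terms between two new points repeat those between two
  old points.  The finitely many mixed terms tend to zero as
  $r\to\infty$.  Hence $\Sigma(N+1,M)<\eta$ for suitable~$r$.

  For $u_{M+1}=u$, the mixed terms again tend to zero as $u\to\infty$.
  The terms between two new points are $\kappa(u^{-1}du)$ with
  $d=p_l^{-1}p_{l'}$.  Since $u_0=1$, the numbers $\kappa(d)$ occur in
  the old sums.  So it suffices to find, for any $\delta>0$, infinitely
  many~$u$ with $\kappa(u^{-1}du)\le\kappa(d)+\delta$ for all
  these~$d$.  The set of~$u$ that violate this is a finite union of
  cosets of centralizers, because $\kappa$ exceeds~$\delta$ only on a
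  finite set.  It does not contain~$1$.  If its complement were finite,
  we could complete it to a covering of~$K$ by adding cosets of the
  trivial subgroup.  By Neumann's lemma these added cosets would be
  superfluous, which is absurd.
\end{proof}

\subsection{Wreath products and expansive actions}
\label{sec:wreath}

\begin{theorem}  \label{the:homoclinic}
  Let $K$ be infinite and suppose that $X$ contains a homoclinic
  point~$w$ with trivial stabilizer.  Then the action has a code.  Hence
  $\ell^1(A\rtimes K)$ has a continuum of non-self-adjoint primitive
  ideals.
\end{theorem}

\begin{proof}
  Choose a translation invariant metric on~$X$ and write $\abs{x}$ for
  the distance from~$x$ to~$0$.  We have $w\ne0$, and $0$ is the only
  accumulation point of~$Kw$.  For $k$ outside a finite set, the
  homoclinic point $v=w+kw$ is very close to~$w$ without being equal to
  it.  So we may assume $v\notin Kw\cup\{0\}$.  Then $w\notin Kv$, and
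  $w$ is an isolated point of $O=Kv\cup Kw\cup\{0\}$.  Choose $\eta>0$
  with $\abs{v}>3\eta$ and $\abs{x-w}>3\eta$ for all
  $x\in O\setminus\{w\}$.  Put
  \[
  \lambda(k)=\max\{\abs{kv},\abs{kw}\},
  \qquad
  \kappa(g)=\sup_{k\in K}\min\{\lambda(k),\lambda(kg)\}.
  \]
  Both functions vanish at infinity.  Apply Lemma~\ref{lem:sparse} and
  write $g_\alpha=p_lu_j$ for $\alpha=(l,j)$.  Since $\kappa(1)>\eta$,
  the elements~$g_\alpha$ are distinct.

  Given $k\in K$, choose $\alpha=\alpha(k)$ so that
  $\lambda(k^{-1}g_\alpha)$ is maximal.  Then
  $\lambda(k^{-1}g_\beta)\le\kappa(g_\alpha^{-1}g_\beta)$ for
  all~$\beta$, so that
  \begin{equation}  \label{eq:oneterm}
    \sum_{\beta\ne\alpha(k)}\lambda(k^{-1}g_\beta)\le\eta.
  \end{equation}
  In particular, $\alpha(g_\beta)=\beta$ because $\lambda(1)>\eta$.
  Define
  \[
  \theta(\eps)=\sum_{p\in\Pi_N}pw
  +\sum_{p\in\Pi_N}\sum_{j\ge1}\eps_{p,j}\,pu_jv.
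  \]
  The series converge by~\eqref{eq:oneterm}.  The same estimate shows
  that $k^{-1}\theta(\eps)$ is within~$\eta$ of its summand with index
  $\alpha(k)$, which we take to be~$0$ if this index does not occur.
  That summand belongs to~$O$.  It is equal to~$w$ if and only if
  $k\in\Pi_N$, because $w$ has trivial stabilizer and $w\notin Kv$.
  For $k=pu_j$ with $p\in\Pi_N$ and $j\ge1$, it is $\eps_{p,j}v$.

  By regularity, there are real $\mu,\xi\in B$ with $\mu(x)=1$ for
  $\abs{x-w}\le\eta$ and $\mu(x)=0$ for $\abs{x-w}\ge2\eta$, and with
  $\xi(x)=1$ for $\abs{x}\le\eta$ and $\xi(x)=-1$ for
  $\abs{x}\ge2\eta$.  These data form a code.  Now apply
  Theorem~\ref{the:code}.
\end{proof}

\begin{corollary}  \label{cor:wreath}
  The algebra $\ell^1(G)$ has a continuum of non-self-adjoint primitive
  ideals if $G$ surjects onto one of the following groups:
  \begin{enumerate}[(i)]
  \item a restricted wreath product $\Lambda\wr K$, where $\Lambda$ is
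    abelian and non-trivial and $K$ is infinite;
  \item $A\rtimes K$, where $K$ is infinite and torsion-free and $X$
    contains a non-zero homoclinic point;
  \item $A\rtimes\Z^d$, $d\ge1$, where the action on~$X$ is expansive
    and has positive entropy.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In case~(i) we have $X=\hat\Lambda^K$, and we take a point with
  exactly one non-zero coordinate.  A non-zero homoclinic point has
  finite stabilizer, which yields~(ii).  In case~(iii) there is a
  non-zero homoclinic point by~\cite{LS}.
\end{proof}

For example, (i) applies to the non-abelian free metabelian groups and
to the locally finite group $(\Z/2)\wr\bigoplus_{\mathbb{N}}\Z/2$.

\section{Abelian-by-cyclic groups}
\label{sec:cyclic}

Now let $K=\Z$, so that $A$ is a module over $R=\Z[t,t^{-1}]$.  If the
eigenvalues of~$t$ stay off the unit circle, the previous section
applies.  But a group of exponential growth may also involve
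eigenvalues of modulus one, such as conjugates of a Salem number.  Then
there may be no homoclinic point except~$0$.  Following Lindenstrauss
and Schmidt (\cite{LiS}), we use points that decay in one direction
and oscillate in the other.  The oscillations caused by different
digits would add up, so we cancel them by repeating each digit with
alternating signs.  This leads to the main result,
Theorem~\ref{the:main}.

\subsection{Integer recurrences}
\label{sec:recurrences}

The ring~$R$ acts on two-sided sequences by $(ty)_k=y_{k+1}$.  Let
$\delta$ be the characteristic function of~$\{0\}$.  We write $[s]$ for
the distance from $s\in\R$ to~$\Z$, and $\norm{q}_1$ for the sum of
the moduli of the coefficients of $q\in R$.

Fix an irreducible polynomial $g\in\Z[t]$ of positive degree that
vanishes neither at~$0$ nor at a root of unity.  Then $(g)$ is a prime
ideal of~$R$ and $\norm{g}_1\ge2$.  Let $U$ be the set of roots of~$g$
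of modulus one.

\begin{lemma}  \label{lem:pulse}
  There are a real sequence~$w$ with $gw=\delta$ and numbers
  $a_\zeta\in\C$, $\zeta\in U$, with $a_{\bar\zeta}=\overline{a_\zeta}$,
  such that the following holds for all $q\in R$.
  \begin{enumerate}[(i)]
  \item The sequence $qw$ differs by a summable sequence from
    \[
    k\mapsto 1_{k\ge0}\sum_{\zeta\in U}q(\zeta)a_\zeta\zeta^k.
    \]
  \item If $q\notin(g)$, then $\sup_k\,[(qw)_k]\ge1/\norm{g}_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a root~$\lambda$ of~$g$, let
  $e^\lambda_k=1_{k\ge1}\lambda^{k-1}$ if $\abs{\lambda}\le1$ and
  $e^\lambda_k=-1_{k\le0}\lambda^{k-1}$ if $\abs{\lambda}>1$.  Then
  $(t-\lambda)e^\lambda=\delta$, and $e^\lambda$ is summable unless
  $\lambda\in U$.  The roots are simple.  So
  $w=\sum_\lambda e^\lambda/g'(\lambda)$ is real and satisfies
  $gw=\delta$ by Lagrange's interpolation formula.  Assertion~(i)
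  holds with $a_\zeta=1/(\zeta g'(\zeta))$.

  Suppose that $qw=\nu+e$ with an integer sequence~$\nu$ and
  $\sup\abs{e_k}<1/\norm{g}_1$.  The sequence $ge=q\delta-g\nu$ has
  integer entries of modulus less than one.  Hence $g\nu=q\delta$.  We
  have $\nu_k=0$ for $k\ll0$, since $(qw)_k\to0$ for $k\to-\infty$.
  For $k\gg0$, the bounded integer sequence~$\nu$ satisfies the
  recurrence given by~$g$, so it is eventually periodic.  As $g$ is
  coprime over~$\mathbb{Q}$ to each $t^m-1$, it is eventually zero.
  Thus $\nu=q'\delta$ for some $q'\in R$, and $q=gq'$.  This
  proves~(ii).
\end{proof}

\subsection{Cancelling the oscillations}
\label{sec:cancel}

\begin{proposition}  \label{pro:cyclic_code}
  Let $g$ be as above and let $\varphi\colon A\to R/(g)$ be a non-zero
  $R$-module map.  Then the action of $\Z$ on~$X$ has a code.
\end{proposition}

\begin{proof}
  A real sequence~$y$ for which $gy$ is an integer sequence defines a
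  point $x(y)\in X$ by
  \[
  \pair{a'}{x(y)}=\exp\bigl(2\pi i\,(qy)_0\bigr),
  \]
  where $q\in R$ is any lifting of $\varphi(a')$.  The map
  $y\mapsto x(y)$ is additive and continuous for pointwise convergence.
  Fix $a\in A$ with $\varphi(a)\ne0$ and a lifting~$q_1$ of
  $\varphi(a)$.  For $x\in X$, define a sequence $o(x)$ in $\R/\Z$ by
  $\pair{t^la}{x}=\exp(2\pi i\,o(x)_l)$.  Then
  \begin{equation}  \label{eq:observe}
    o\bigl(t^{-k}x(y)\bigr)=t^kq_1y\mod\Z.
  \end{equation}
  If $U$ is empty, then $x(w)$ is homoclinic and non-zero by
  Lemma~\ref{lem:pulse}.  Its stabilizer is finite and hence trivial,
  so Theorem~\ref{the:homoclinic} applies.  From now on we assume
  $U\ne\emptyset$.

  We first choose the shape of a digit.  Put
  $\eta=1/(100\norm{g}_1)$.  By compactness of the torus, there are
  arbitrarily large integers~$m$ for which all $\zeta^m$, $\zeta\in U$,
  are as close to~$1$ as we wish.  So we can choose $q_0=1-t^m$,
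  $m\ge1$, such that
  \[
  (q_1q_0w)_k=h_k+1_{k\ge0}\sum_{\zeta\in U}c_\zeta\zeta^k,
  \qquad
  \sum_{\zeta\in U}\abs{c_\zeta}\le\eta,
  \]
  with a real summable sequence~$h$.  Since $q_1q_0\notin(g)$,
  Lemma~\ref{lem:pulse}(ii) gives
  \begin{equation}  \label{eq:separation}
    \sup_k\,[(qh)_k]\ge96\eta
    \qquad\text{if $q\notin(g)$ and $\norm{q}_1\le4$.}
  \end{equation}
  Choose $L\ge1$ with $\sum_{\abs{k}>L}\abs{h_k}\le\eta$, and put
  $\abs{y}_L=\max_{\abs{k}\le3L}\,[y_k]$.  We claim that
  \begin{equation}  \label{eq:window}
    \abs{h}_L\ge90\eta,
    \qquad
    \abs{2h-e\,t^nh}_L\ge90\eta
  \end{equation}
  for all $e\in\{0,\pm1,\pm2\}$ and $n\in\Z$ with $(e,n)\ne(2,0)$.  The
  first inequality is immediate from~\eqref{eq:separation}.  The
  polynomial $q=2-et^n$ does not vanish at any $\zeta\in U$, because
  $\zeta$ has modulus one and is not a root of unity.  So
  $q\notin(g)$.  If $\abs{n}\le2L$, then $\abs{(qh)_k}\le4\eta$ for
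  $\abs{k}>3L$, and the claim follows from~\eqref{eq:separation}.  If
  $\abs{n}>2L$, then~\eqref{eq:separation} provides $k$ with
  $\abs{k}\le L$ and $[2h_k]\ge96\eta$, and we have
  $\abs{eh_{k+n}}\le2\eta$.  This proves~\eqref{eq:window}.

  Next we choose the positions.  Take integers $m_0,m_1,\dotsc$ with
  \[
  m_i>8L+m_0+\dots+m_{i-1},
  \qquad
  \abs{\zeta^{m_i}-1}\le1/8\quad\text{for all $\zeta\in U$.}
  \]
  Let $W$ be the set of sums of finitely many distinct~$m_i$,
  including~$0$.  Different subsets give sums that are more than $8L$
  apart, and the order on~$W$ is the lexicographic one.  For $s\in W$,
  let $\sgn(s)$ be $1$ or~$-1$ according as the number of summands is
  even or odd.  For $i\ge0$ put
  \[
  n_i=m_{3i},\qquad r_i=m_{3i+1},\qquad u_{i+1}=m_{3i+2},
  \]
  and let $H\subseteq W$ consist of the sums that involve only
  the~$n_i$.  Given $N$ and $\eps\in\Omega^{\Pi_N}$, define an integer
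  sequence~$d$ supported in~$W$ by
  \[
  d_p=2\sgn(p),
  \qquad
  d_{p+u_j+s}=\sgn(s)\,\eps_{p,j}
  \qquad(p\in\Pi_N,\ j\ge1,\ s\in H),
  \]
  with all other entries equal to zero.  We claim that
  \begin{equation}  \label{eq:partial}
    \Bigl\lvert\sum_{s\le k}d_s\zeta^{-s}\Bigr\rvert\le8
    \qquad\text{for all $k\in\Z$, $\zeta\in U$.}
  \end{equation}
  Let $W_i$ be the set of sums of subsets of $\{m_0,\dots,m_{i-1}\}$.
  An initial segment of~$W$ is a disjoint union of blocks $b+W_i$, at
  most one for each $i\ge0$, where $b$ involves only $m_l$ with
  $l\ge i$.  Among $m_0,\dots,m_{i-1}$ there are
  $\iota=\lceil i/3\rceil$ of the~$n_l$ and at most $2\iota$ other
  numbers.  Split the block into at most $4^\iota$ classes, according
  to which of these other numbers occur.  The entries $d_{p+u_j+s}$ in
  one class contribute either~$0$ or a number of modulus
  $\prod_{l<\iota}\abs{1-\zeta^{-n_l}}\le8^{-\iota}$.  Summing over the
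  classes and blocks, we get at most
  $1+3\sum_{\iota\ge1}2^{-\iota}=4$.  In the same way, an initial
  segment of~$\Pi_N$ splits into translates of sets~$\Pi_i$, at most
  one for each~$i$.  So the entries~$d_p$ contribute at most
  $2\sum_{i\ge0}8^{-i}<4$.  This proves~\eqref{eq:partial}.

  Now let
  \[
  y_k=\sum_{s\ge0}d_s\,(q_0w)_{k-s},
  \qquad
  \theta(\eps)=x(y).
  \]
  The series converges absolutely, since $d$ is bounded and $q_0w$ is
  summable on the negative half-line.  The sequence $gy=q_0d$ has
  integer entries.  By its definition, $d$ is a sum
  $d^0+\sum_{p,j}\eps_{p,j}d^{p,j}$ of bounded sequences with disjoint
  supports, where $d^0$ and $d^{p,j}$ do not depend on~$\eps$.  By
  dominated convergence, $\theta$ has the form required in
  Definition~\ref{def:code}.  We have
  \[
  (q_1y)_k=\sum_sd_sh_{k-s}
  +\sum_{\zeta\in U}c_\zeta\zeta^k\sum_{s\le k}d_s\zeta^{-s},
  \]
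  and the second term has modulus at most $8\eta$
  by~\eqref{eq:partial}.

  Fix $k\in\Z$.  At most one $s\in W$ satisfies $\abs{s-k}\le4L$.  At
  the indices between $k-3L$ and $k+3L$, all other~$s$ together
  contribute at most $2\eta$ to the first term.  Hence
  \eqref{eq:observe} yields
  \begin{equation}  \label{eq:local}
    \bigl\lvert o\bigl(t^{-k}\theta(\eps)\bigr)
    -d_s\,t^{k-s}h\bigr\rvert_L\le10\eta,
  \end{equation}
  where we omit the second summand if there is no such~$s$.  Choose
  real $\mu,\xi\in B$ with
  \begin{align*}
    \mu(x)&=
    \begin{cases}
      1&\text{if $\min_\pm\abs{o(x)\pm2h}_L\le10\eta$,}\\
      0&\text{if $\min_\pm\abs{o(x)\pm2h}_L\ge20\eta$,}
    \end{cases}\\
    \xi(x)&=
    \begin{cases}
      1&\text{if $\abs{o(x)}_L\le10\eta$,}\\
      -1&\text{if $\abs{o(x)}_L\ge20\eta$.}
    \end{cases}
  \end{align*}
  They do not depend on~$N$.  We have $(d_s,k-s)=(\pm2,0)$ exactly for
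  $k\in\Pi_N$, and $(d_s,k-s)=(\eps_{p,j},0)$ for $k=p+u_j$.  So
  \eqref{eq:window} and~\eqref{eq:local} give both conditions of
  Definition~\ref{def:code}.
\end{proof}

\subsection{The characterization}
\label{sec:main}

\begin{theorem}  \label{the:main}
  For a finitely generated group~$G$ with an abelian normal subgroup
  and cyclic quotient, the following conditions are equivalent:
  \begin{enumerate}[(i)]
  \item $G$ is virtually nilpotent;
  \item $G$ is Hermitian;
  \item every primitive ideal of $\ell^1(G)$ is the kernel of an
    irreducible unitary representation;
  \item every primitive ideal of $\ell^1(G)$ is self-adjoint;
  \item $\ell^1(G)$ has fewer than $2^{\aleph_0}$ non-self-adjoint
    primitive ideals.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were recalled
  in Section~\ref{sec:notation}, and
  (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are obvious.  Suppose that $G$
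  is not virtually nilpotent.  Then the cyclic quotient is infinite, so
  $G=A\rtimes\Z$ for a finitely generated $R$-module~$A$.

  The module~$A$ has a finite filtration whose subquotients are of the
  form $R/\mathfrak{p}$, with primes~$\mathfrak{p}$ in its support.  If
  some power $t^m$, $m\ge1$, acted trivially on all of them, then
  $A\rtimes m\Z$ would be nilpotent.  So the support contains a
  prime~$\mathfrak{p}$ modulo which $t$ has infinite order.  The primes
  of~$R$ are the zero ideal, the principal ideals generated by prime
  numbers or irreducible polynomials, and the maximal ideals, which have
  finite index.  If the support contains the zero ideal, it contains all
  primes.  Hence we may assume that $\mathfrak{p}=(p)$ for a prime
  number~$p$, or that $\mathfrak{p}=(g)$ with $g$ as in
  Section~\ref{sec:recurrences}.

  By Nakayama's lemma, $A$ has a non-zero map to the field of fractions
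  of~$R/\mathfrak{p}$.  Clearing denominators, we get a non-zero map
  $A\to R/\mathfrak{p}$.  If $\mathfrak{p}=(p)$, its image is
  isomorphic to~$R/(p)$, because this ring is a principal ideal domain.
  Then $G$ surjects onto $(\Z/p)\wr\Z$ and Corollary~\ref{cor:wreath}
  applies.  If $\mathfrak{p}=(g)$, we use
  Proposition~\ref{pro:cyclic_code} and Theorem~\ref{the:code}.  In
  both cases (v) fails.
\end{proof}

\section{An example of higher rank}
\label{sec:rank}

A code needs many closed invariant subsets of~$X$.  Actions of higher
rank may have very few, and then the conclusion of
Theorem~\ref{the:code} can fail.  We use Furstenberg's theorem that
$\T$ is the only infinite closed subset of~$\T$ that is stable under
taking squares and cubes (\cite{Furstenberg}).  The cutting-down
argument in the proof below is of the kind used for $\ell^1(\Z,C(X))$
in~\cite{JST}.

\begin{theorem}  \label{the:rank}
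  Let $A=\Z[1/6]$ and let $K\cong\Z^2$ act on~$A$ through
  multiplication by $2$ and~$3$.  The group $G=A\rtimes K$ is not
  Hermitian, but every primitive ideal of $\ell^1(G)$ is the kernel of
  an irreducible unitary representation.
\end{theorem}

\begin{proof}
  The affine maps $a\mapsto2a$ and $a\mapsto2a+1$ generate a free
  subsemigroup, so $G$ is not Hermitian by~\cite{Jenkins}.  Let $P$ be
  a primitive ideal and let $E\subseteq X$ be the set of common zeros
  of $P\cap B$.  It is closed and $K$-invariant.  The maps
  $x\mapsto\pair{6^{-n}}{x}$ present~$X$ as an inverse limit of
  circles, and they all map~$E$ onto the same set.  By Furstenberg's
  theorem this set is finite or~$\T$.  Hence $E$ is finite or $E=X$.

  Suppose that $E$ is finite.  Finite sets are sets of synthesis
  (\cite[Chapter~7]{Rudin}), so $P$ contains all functions in~$B$ that
  vanish on~$E$.  Some power~$2^m$, $m\ge1$, fixes each point of~$E$.
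  Thus $E$ annihilates the subgroup $A_0=(2^m-1)A$, and $P$ is the
  preimage of a primitive ideal of $\ell^1(G/A_0)$.  Since $A/A_0$ is
  finite, $G/A_0$ has polynomial growth and is Hermitian.  So $P$ is
  the kernel of an irreducible unitary representation.

  Suppose that $E=X$, that is, $P\cap B=0$.  We claim that $P=0$.
  Otherwise $P$ contains an element $b=\sum_kb_kk$ with $b_1\ne0$.
  Each $k\ne1$ fixes only finitely many points of the connected
  space~$X$.  By Baire's theorem there is $x_0\in X$ with trivial
  stabilizer and $b_1(x_0)\ne0$.  Fix $\eta$ with
  $0<\eta<\abs{b_1(x_0)}$ and a finite set $K_0\subseteq K$ with
  $1\in K_0$ and $\sum_{k\notin K_0}\norm{b_k}\le\eta$.  Translating a
  normalized convolution square, we find $h\in B$ with
  $\norm{h}=h(x_0)=1$ and with support so small that $h\,(k\cdot h)=0$
  for $k\in K_0\setminus\{1\}$.  Then $c=h^2b_1$ satisfies
  $\norm{c-hbh}\le\eta$, so $\norm{c+P}\le\eta<\abs{c(x_0)}$.

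  By Wiener's lemma and regularity, there is $c'\in B$ with $c'c=1$
  near~$x_0$ and $\sup_X\abs{c'}<1/\eta$.  Choose a non-zero $e\in B$
  supported where $c'c=1$.  Then $e=e\,(c')^nc^n$ for all~$n$, and
  \[
  \norm{e+P}\le\norm{e}\,\norm{(c')^n}\,\eta^n\to0
  \]
  by the spectral radius formula in~$B$.  Hence $e\in P\cap B=0$, a
  contradiction.  So $P=0$.  Finally, $G$ is amenable and its
  non-trivial conjugacy classes are infinite.  Therefore $C^*(G)$ has a
  faithful irreducible representation (\cite{Murphy}), whose kernel in
  $\ell^1(G)$ is zero.
\end{proof}

\end{document}
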